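\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\co{\colon\thinspace}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\Homeo}{\operatorname{Homeo}_+}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Graph manifolds, left-orderability and conjugation]{Graph manifolds, left-orderability and conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Clay, Lidman and Watson that the fundamental group of an irreducible toroidal graph manifold with trivial first homology is left-orderable. The manifold is cut along one torus, an action on the line is written down for each side, and a conjugation makes the two actions agree on the torus. Apart from textbook material, the only input is the orderability criterion of Boyer, Rolfsen and Wiest.
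\end{abstract}

\maketitle

\section{Introduction}

A nontrivial group is \textit{left-orderable} when it carries a total order that is preserved by left multiplication. For a countable group this is the same as admitting a faithful action on the real line by increasing homeomorphisms, and we take the dynamical point of view throughout.

An amalgamated product of left-orderable groups need not be left-orderable. Bludov and Glass \cite{BG} determined when it is, in terms of conjugation-invariant families of orderings of the factors. For actions there is a naive sufficient condition: if the two factors act on the line, and the actions of the common subgroup are conjugate, then the amalgam acts as well. This asks for much more than the Bludov--Glass criterion does, since two actions of $\bZ^2$ can differ in uncountably many ways. We show that a Seifert fibred piece of a homology sphere is flexible enough to meet the naive condition, whatever lies on the other side of its incompressible boundary. The result is an elementary proof of the following theorem.

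\begin{theorem}[Clay--Lidman--Watson \cite{CLW}]\label{thm:main}
If an integer homology $3$-sphere $Y$ is an irreducible, toroidal graph manifold, then $\pi_1(Y)$ is left-orderable.
\end{theorem}

Several proofs are known. The original one is an induction on the number of JSJ tori. It combines the Bludov--Glass theorem with a study of Dehn fillings of Seifert fibred knot exteriors in $S^3$ and the Poincar\'e sphere. That study uses Heegaard Floer homology in the first version of \cite{CLW}, and orderability results for Seifert fibred spaces in the published version. Boileau and Boyer \cite{BB} construct a horizontal foliation on $Y$, starting from the classification of such foliations on Seifert fibred spaces \cite{EHN,JN,Naimi}. Boyer and Clay \cite{BC1} treat rational homology sphere graph manifolds by a theory of slope detection. Boyer, Gordon and Hu \cite{BGH} remove the graph manifold hypothesis altogether. They use universal circles of finite depth foliations and a gluing theorem \cite[Theorem 1.3]{BC2} that rests on the work of Bludov and Glass.

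The proof below uses no theorem on ordering amalgams, no foliations and no Floer homology. There is no induction and no Dehn filling, and $S^3$ and the Poincar\'e sphere play no role.

\subsection*{A note on conventions} All $3$-manifolds are compact, connected and orientable, and homology has integer coefficients. \textit{Toroidal} means containing an embedded incompressible torus. As in \cite{CLW}, a graph manifold is one whose prime summands have only Seifert fibred JSJ pieces, so Seifert fibred spaces are included.

\subsection*{Organization} Section \ref{sec:dynamics} recalls two orderability criteria and proves two lemmas about homeomorphisms of the line. Section \ref{sec:proof} deduces Theorem \ref{thm:main} from them. Section \ref{sec:examples}, which is not needed for the proof, treats the remaining graph manifold homology spheres and a surgery on the figure eight knot.

\subsection*{Attribution} The closest earlier argument is that of \cite{BGH}, and our outline is theirs: cut along a single torus, use the abelianization on one side, and on the other use a lifted circle action in which the meridian has a fixed point and the longitude has none. For a Seifert fibred piece their universal circle could be replaced by a Fuchsian action, but the gluing theorem would still be needed. What we add is that the dynamics of the meridian can be prescribed (Proposition \ref{prop:seifert}), so that gluing is just conjugation. The maps used for this are a piecewise linear form of the classical ping-pong action of $\bZ/p*\bZ/q$ on the circle, altered on the orbit of a gap in the manner of Denjoy. The study of Seifert fibred groups through products of lifted circle homeomorphisms goes back to \cite{EHN,JN}.

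\section{Requisite dynamics and background}\label{sec:dynamics}

We quote two results on orderability. Here $\Homeo(\bR)$ is the group of increasing homeomorphisms of $\bR$.

\begin{theorem}[see {\cite[Theorem 6.8]{Ghys}}]\label{thm:dynamic}
A nontrivial countable group is left-orderable if and only if it embeds in $\Homeo(\bR)$.
\end{theorem}

\begin{theorem}[Boyer--Rolfsen--Wiest {\cite[Theorem 1.1]{BRW}}]\label{thm:BRW}
If $M$ is an irreducible $3$-manifold and $\pi_1(M)$ has a nontrivial homomorphism to a left-orderable group, then $\pi_1(M)$ is left-orderable.
\end{theorem}

Write $z$ for the translation $t\mapsto t+1$, and $\sH$ for its centralizer in $\Homeo(\bR)$.

\begin{definition}
The \emph{signature} of $f\in\Homeo(\bR)$ is the function $t\mapsto\operatorname{sign}(f(t)-t)\in\{-1,0,1\}$. We call $f$ \emph{admissible} if it lies in $\sH$, is the identity near $0$, and satisfies $f(t)<t$ for some $t$.
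\end{definition}

Positive powers of $f$ have the same signature as $f$. It is classical (see \cite{OFarrell}) that maps $f,g$ with the same signature are conjugate by an element of $\Homeo(\bR)$ that fixes their fixed points. Indeed, pick a point $t$ in each component of the complement of the fixed set. Map the interval between $t$ and $f(t)$ affinely onto the interval between $t$ and $g(t)$, fixing $t$, and extend equivariantly over the component. Together with the identity on the fixed set, these maps form an increasing bijection of $\bR$ that conjugates $f$ to $g$.

\begin{lemma}\label{lem:glue}
Let $G=G_1*_PG_2$, where $P\cong\bZ^2$ has basis $\mu,\lambda$. Suppose that $\alpha\co G_1\to\sH$ and $\beta\co G_2\to\sH$ are homomorphisms such that
\begin{enumerate}
\item $\alpha(\mu)$ and $\beta(\mu)$ fix $0$ and have the same signature, and
\item $\alpha(\lambda)$ and $\beta(\lambda)$ send $0$ to the same nonzero integer $d$.
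\end{enumerate}
Then $G$ has a nontrivial homomorphism to $\Homeo(\bR)$.
\end{lemma}

\begin{proof}
Let $I$ be the closed interval between $0$ and $d$. The intervals $I+jd$, $j\in\bZ$, tile the line. Each is preserved by $\alpha(\mu)$ and $\beta(\mu)$, and is carried to the next by $\alpha(\lambda)$ and $\beta(\lambda)$. By (1) there is an increasing homeomorphism $\kappa_0$ of $I$ with $\kappa_0\beta(\mu)=\alpha(\mu)\kappa_0$ on $I$. Define $\kappa\in\Homeo(\bR)$ by
\[
\kappa=\alpha(\lambda)^{j}\,\kappa_0\,\beta(\lambda)^{-j}\quad\text{on } I+jd.
\]
Then $\kappa\beta(\lambda)=\alpha(\lambda)\kappa$, and $\kappa\beta(\mu)=\alpha(\mu)\kappa$ because $\mu$ and $\lambda$ commute. So $\alpha$ and $\kappa\beta\kappa^{-1}$ agree on $P$ and define a homomorphism on $G$. It is nontrivial because $\lambda$ moves $0$.
\end{proof}

The second lemma is the source of the flexibility that lets us arrange (1).

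\begin{lemma}\label{lem:product}
Let $f$ be admissible, and let $p\ge2$ and $q\ge3$ be integers. There are $u,v\in\sH$ with $u^p=v^q=z$ such that $w=z^{-1}uv$ has the same signature as $f$.
\end{lemma}

\begin{proof}
Choose fixed points $0<a<b<1$ of $f$ with $f(t)<t$ on $(a,b)$, and put $J=[b-1,a]$. It suffices to arrange that $w=f$ on $J$ and $w(t)<t$ on $(a,b)$.

Cut $[a,b]$ into three closed intervals $U,K,V$. Cut $U$ into $U_1,\dots,U_{2p-3}$ and $V$ into $V_1,\dots,V_{2q-3}$, always listing from left to right. Taking integer translates of
\[
J,\ U,\ K,\ V_1,\dots,V_{2q-3}\qquad\text{and of}\qquad J,\ U_1,\dots,U_{2p-3},\ K,\ V
\]
gives two tilings of the line, with $2q$ and $2p$ tiles per period.

Let $v$ send each tile of the first tiling affinely onto the tile two places to its right. Then $v^q=z$, and
\[
v(J)=K,\qquad v(U)=V_1,\qquad v(K)=V_2,\qquad v(V_{2q-3})=U+1.
\]
Let $u$ likewise move each tile of the second tiling two places to the right, so that
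\[
u(K)=J+1,\qquad u(V)=U_1+1,\qquad u(U_{2p-3})=V.
\]
Modulo $z$, these tiles are permuted in two cycles of length $p$, one through $V$ and one through $K$. On the tiles of the first cycle take $u$ to be affine. On the second cycle, $u$ may be chosen freely on $p-1\geq1$ of the tiles, and the condition $u^p=z$ then determines it on the last. Choose $u=zfv^{-1}$ on $K$. Then $w=f$ on $J$, and we check $U$, $K$ and $V$ in turn.

\begin{itemize}
\item The map $w$ sends $U$ affinely onto $z^{-1}u(V_1)$, a proper subinterval of $U$ with left endpoint $a$. So $w(t)<t$ on $U\smallsetminus\{a\}$.
\item We have $w(K)=z^{-1}u(V_2)\subset U$. So $w(t)<t$ on $K\smallsetminus U$.
\item The map $w^{-1}$ sends $V$ affinely onto $v^{-1}(U_{2p-3}+1)\subset V_{2q-3}$, a proper subinterval of $V$ with right endpoint $b$. So $w^{-1}(t)>t$, that is $w(t)<t$, on $V\smallsetminus\{b\}$.\qedhere
\end{itemize}
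\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Tori in integer homology spheres}

The facts about Seifert fibred spaces used in this section can be found in \cite[Chapter VI]{Jaco}. The graph manifold hypothesis enters only through the next observation.

\begin{lemma}\label{lem:leaf}
A manifold $Y$ as in Theorem \ref{thm:main} contains an incompressible torus that bounds a Seifert fibred submanifold.
\end{lemma}

\begin{proof}
Every torus in $Y$ separates, so the graph dual to the JSJ decomposition is a tree. If this tree has an edge, take the piece at a leaf. Otherwise $Y$ is Seifert fibred, and an incompressible torus can be isotoped to be vertical or horizontal. A vertical torus cuts $Y$ into Seifert fibred pieces. A separating horizontal torus cuts $Y$ into twisted $I$-bundles over the Klein bottle, which are also Seifert fibred.
\end{proof}

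\subsection{Input from the Seifert fibred piece}

\begin{proposition}\label{prop:seifert}
Let $M$ be a Seifert fibred space whose boundary is an incompressible torus. Let $\mu,\lambda$ be a basis of $\pi_1(\partial M)$ such that $\mu$ generates $H_1(M)$. For every admissible $f$ there is a homomorphism $\alpha\co\pi_1(M)\to\sH$ such that $\alpha(\mu)$ has the same signature as $f$ and $\alpha(\lambda)$ sends $0$ to a nonzero integer.
\end{proposition}

\begin{proof}
Since $H_1(M)$ is generated by a boundary class, so is the first homology of the base surface. The base is therefore a disk. There are $r\ge2$ exceptional fibres, as $M$ is not a solid torus. Hence
\[
\pi_1(M)=\langle x_1,\dots,x_r,h \mid h\text{ central},\ x_i^{p_i}=h^{b_i}\rangle,\qquad p_i\ge2,
\]
and $\pi_1(\partial M)$ is generated by $h$ and $c=x_1\cdots x_r$. Write $\mu=c^nh^m$. The group $H_1(M)/\langle h\rangle=\bigoplus_i\bZ/p_i$ is generated by $\mu$, so $n\ne0$ and the $p_i$ are pairwise coprime. We may orient the base so that $n\geq1$, and number the exceptional fibres so that $p_2\ge3$.

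Apply Lemma \ref{lem:product} with $(p,q)=(p_1,p_2)$. Put $X_1=u$, $X_2=v$ and $X_i=\mathrm{id}$ for $i\ge3$. Then $X_1\cdots X_r=zw$ and $X_i^{p_i}=z^{\epsilon_i}$, where $\epsilon_1=\epsilon_2=1$ and the other $\epsilon_i$ are $0$. The assignment
\[
\alpha(x_i)=z^{s_i}X_i,\qquad \alpha(h)=z^{s}
\]
defines a homomorphism with $\alpha(\mu)=w^n$ provided that the integers $s_1,\dots,s_r,s$ satisfy
\[
p_is_i-b_is=-\epsilon_i\quad(1\le i\le r),\qquad n(s_1+\dots+s_r)+ms=-n.
\]
The coefficient matrix of this system is a square presentation matrix for $H_1(M)/\langle\mu\rangle=0$. It is thus invertible over $\bZ$, and an integer solution exists. The map $\alpha(\mu)=w^n$ has the signature of $f$.

Finally, $w$ fixes every integer, so $\alpha(c)$ and $\alpha(h)$ preserve $\bZ$ and $\alpha(\lambda)$ sends $0$ to an integer. The equation $p_1s_1-b_1s=-1$ forces $s\ne0$, so $\alpha(h)$ moves $0$. Since $h\in\langle\mu,\lambda\rangle$ and $\alpha(\mu)$ fixes $0$, the map $\alpha(\lambda)$ must move $0$.
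\end{proof}

\subsection{A more general statement and the proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:leaf}, Theorem \ref{thm:main} is contained in the following statement, where $M_2$ need not be a graph manifold.

\begin{theorem}\label{thm:general}
Let $Y=M_1\cup_TM_2$ be an irreducible integer homology sphere, where $T$ is an incompressible torus and $M_1$ is Seifert fibred. Then $\pi_1(Y)$ is left-orderable.
\end{theorem}

\begin{proof}
The Mayer--Vietoris sequence gives $H_1(T)\cong H_1(M_1)\oplus H_1(M_2)$. Each summand is infinite, since $M_i$ has torus boundary, so each is $\bZ$. Hence $\pi_1(T)$ has a basis $\mu,\lambda$ such that $\mu$ generates $H_1(M_1)$ and the abelianization $\phi\co\pi_1(M_2)\to\bZ$ satisfies $\phi(\mu)=0$ and $\phi(\lambda)=1$.

A ball in $Y$ cannot contain $T$, so $M_2$ is irreducible. Theorem \ref{thm:BRW}, applied to $\phi$, shows that $\pi_1(M_2)$ is left-orderable, and so it acts faithfully on $\bR$ by Theorem \ref{thm:dynamic}. As $T$ is incompressible, $\mu$ acts nontrivially. After reflecting the line if necessary, $\mu$ moves some point to the left. Identify the line with $(\frac14,\frac34)$, extend the action by the identity to $[0,1]$, and then extend it periodically. We obtain a homomorphism $\rho\co\pi_1(M_2)\to\sH$ whose image fixes $0$ and for which $f=\rho(\mu)$ is admissible.

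Proposition \ref{prop:seifert} provides $\alpha\co\pi_1(M_1)\to\sH$ such that $\alpha(\mu)$ has the signature of $f$ and $\alpha(\lambda)$ sends $0$ to an integer $d\ne0$. Since $z$ is central in $\sH$, the formula
\[
\beta(g)=z^{d\phi(g)}\rho(g)
\]
defines a homomorphism $\beta\co\pi_1(M_2)\to\sH$. It satisfies $\beta(\mu)=f$, and $\beta(\lambda)$ sends $0$ to $d$. By Lemma \ref{lem:glue}, the group $\pi_1(Y)=\pi_1(M_1)*_{\pi_1(T)}\pi_1(M_2)$ has a nontrivial homomorphism to $\Homeo(\bR)$. Its image is left-orderable by Theorem \ref{thm:dynamic}, and Theorem \ref{thm:BRW} completes the proof.
\end{proof}

\section{Consequences and an example}\label{sec:examples}

\subsection{Reducible and atoroidal graph manifolds}

The broader form of Theorem \ref{thm:main} stated in \cite{CLW} follows by the reduction used there.

\begin{corollary}
Let $Y\ne S^3$ be a graph manifold integer homology sphere without a Poincar\'e sphere summand. Then $\pi_1(Y)$ is left-orderable.
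\end{corollary}

\begin{proof}
The prime summands of $Y$ are irreducible integer homology spheres. Theorem \ref{thm:main} applies to the toroidal ones. The others are Seifert fibred, and a Seifert fibred integer homology sphere other than $S^3$ and the Poincar\'e sphere has left-orderable fundamental group \cite[Corollary 3.12]{BRW}. A free product of left-orderable groups is left-orderable \cite{Vinogradov}.
\end{proof}

\subsection{Beyond integer homology spheres}

A rescaling weakens the homological hypothesis of Theorem \ref{thm:general}. The resulting statement can also be deduced from \cite{BGH,BC2}.

\begin{proposition}\label{prop:rational}
Let $Y=M_1\cup_TM_2$ be closed and irreducible, where $T$ is an incompressible torus and $M_1$ is Seifert fibred. If some $\mu\in\pi_1(T)$ generates $H_1(M_1)$ and has finite order in $H_1(M_2)$, then $\pi_1(Y)$ is left-orderable.
\end{proposition}

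\begin{proof}
As $H_1(M_1)$ is infinite, $\mu$ is primitive and belongs to a basis $\mu,\lambda$ of $\pi_1(T)$. The image of $H_1(T)$ in $H_1(M_2)$ has rank one, so there is $\phi\co\pi_1(M_2)\to\bZ$ with $\phi(\mu)=0$ and $\phi(\lambda)=e\ge1$. Repeat the proof of Theorem \ref{thm:general}, but place the action of $\pi_1(M_2)$ on $(\frac1{4e},\frac3{4e})$ and extend it with period $\frac1e$. Then $\beta(g)(t)=\rho(g)(t)+d\phi(g)/e$ defines a homomorphism to $\sH$ with $\beta(\mu)=f$ and $\beta(\lambda)(0)=d$, and the proof ends as before.
\end{proof}

For example, $+4$-surgery on the figure eight knot is the union of a trefoil exterior and a twisted $I$-bundle over the Klein bottle. The meridian of the trefoil is glued to the element $y^{-1}$ of $\langle x,y\mid xyx^{-1}=y^{-1}\rangle$, which has order two in homology \cite[Section 4]{CLW}. In \cite{CLW} the fundamental group is ordered by analysing the conjugates of the Dubrovina--Dubrovin ordering of the braid group $B_3$. Its left-orderability is also an instance of Proposition \ref{prop:rational}.

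\end{document}
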